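\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[ruled]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\law}{\mathrm{law}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
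\newcommand{\xhdr}[1]{\vspace{1mm}\noindent{\bf #1}}

\title{The Minimax Regret of Stackelberg Games\\ with Side Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a Stackelberg game with side information, a leader repeatedly sees a context, commits to a mixed strategy, and faces a best-responding follower of one of $K$ types. Harris, Wu, and Balcan showed that the leader can learn when either the contexts or the followers are stochastic, and obtained regret $\tilde O(T^{2/3})$ over $T$ rounds when only the follower's action is observed. Later reductions to linear contextual bandits give at best $\tilde O(K\sqrt T)$. We prove that the minimax regret under this feedback is $\Theta(\min\{T,K\sqrt T\})$, up to universal constants. The result holds for all $K,T\ge2$, in both settings, against adaptive adversaries, and with arbitrary dependence of the utilities on the context. General linear contextual bandits with adversarial contexts require an extra factor $\sqrt{\log T}$. We avoid it by reducing to a bandit problem with $0/1$ features, and replacing the log-determinant potential by a bounded potential built from the integer lattice. For comparison, we record that the minimax regret is $\Theta(\min\{T,\sqrt{KT}\})$ when the follower's type is observed.
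\end{abstract}

\section{Introduction}

In a \emph{Stackelberg game}, a leader announces a randomized strategy and a follower replies with a best response. The model is a standard one for security problems: a patrol schedule is fixed first, and an attacker studies it before acting. The stakes in such problems change with circumstances that both sides can see, such as the season or the day's traffic, and the defender seldom knows which kind of attacker will come.

Harris, Wu, and Balcan~\cite{HWB} captured both features in their model of \emph{Stackelberg games with side information}. Each round has a public context and a follower of one of $K$ known types. They proved that regret can be linear if an adversary controls both sequences, and gave no-regret algorithms when one of the two is stochastic. Under \emph{bandit feedback}, where the leader sees the follower's action but not the type, their bounds grow as $T^{2/3}$. These bounds assume a non-adaptive adversary and followers whose utilities ignore the context. The exponent has since been lowered to $1/2$~\cite{BBCCHW}. This paper determines the optimal rate.

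\xhdr{Overview of our results.}
Our main result is that regret $O(K\sqrt T)$ is achievable under bandit feedback, both with stochastic followers (Theorem~\ref{thm:followers}) and with stochastic contexts (Theorem~\ref{thm:contexts}). The constant is universal, the adversary may be adaptive, and all utilities may depend on the context. A matching lower bound holds already with one context and two follower actions (Theorem~\ref{thm:lower}). Table~\ref{tab:results} compares these rates with earlier ones. Our bandit algorithms come from the minimax theorem, and we make no claim about their running time.

Both upper bounds start by comparing the leader's utility with a random threshold. This turns each round into the choice of a \emph{subset} of types, after which the leader learns whether the follower was in the subset. A subset has at most $K$ bits of entropy, whereas the usual finite policy class needs about $K\log T$ bits. The difficulty is that the best subset changes with the context. For adversarial contexts we control all these subsets at once, using a potential that exploits the integrality of their indicator vectors (Lemma~\ref{lem:potential}). For stochastic contexts we track the best subset at a single imaginary context. About $\log T$ further imaginary contexts then stand in for the unknown context distribution.

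\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{lcc}
\toprule
& Stochastic followers, & Stochastic contexts,\\[-3pt]
& adversarial contexts & adversarial followers\\
\midrule
Harris et al.~\cite{HWB} & $O((KA_fT)^{2/3}\log^{1/3}T)$ & $O(KA_f^{1/3}T^{2/3}\log^{1/3}T)$\\
Balcan et al.~\cite{BBCCHW} & $O(K\sqrt T\log T)$ & $O(K^{2.5}\sqrt T\log T)$\\
Reduction of~\cite{BBCCHW} with~\cite{Zhang} or~\cite{LWZ} & $O(K\sqrt{T\log T})$ & $\tilde O(K\sqrt T)$\\
This paper & $\Theta(K\sqrt T)$ & $\Theta(K\sqrt T)$\\
\bottomrule
\end{tabular}
\caption{Regret under bandit feedback for $T\ge K^2$. Here $A_f$ is the number of follower actions. For $T\le K^2$ the minimax regret is $\Theta(T)$.}
\label{tab:results}
\end{table}

\xhdr{Related work.}
Online learning against finitely many follower types goes back to Balcan, Blum, Haghtalab, and Procaccia~\cite{BBHP}. Bernasconi et al.~\cite{Bernasconi} obtained $\sqrt T$ bandit regret without contexts by a reduction to linear bandits. The work closest to ours is that of Balcan et al.~\cite{BBCCHW}, who reduce the contextual problem to $K$-dimensional linear contextual bandits and apply the algorithms of~\cite{APS,LWZ}. The third row of Table~\ref{tab:results} results from using instead Feel-Good Thompson sampling~\cite{Zhang} or the EXP4 variant of Liu, Wei, and Zimmert~\cite{LWZ}.

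No worst-case guarantee for general linear contextual bandits can give Theorem~\ref{thm:followers}. Li, Wang, and Zhou~\cite{LiWZ} showed that changing action sets in dimension $d$ force regret $\Omega(d\sqrt{T\log T})$ for large $T$. For a \emph{fixed} action set and stochastic rewards, Wang~\cite{Wang} recently proved an $O(d\sqrt T)$ bound.

Our proofs use several existing ideas. Passing from Bayesian to worst-case regret follows~\cite{BDKP,LS}, and the information-ratio inequality for linear rewards is due to Russo and Van Roy~\cite{RVR}. Compressed targets, contextual variants, and chaining appear in~\cite{DVR,NOPS,GROS}. Hamidi and Bayati~\cite{HB} apply the log-determinant potential to a non-Gaussian posterior covariance. The hints in our analysis play a role similar to the repairs that Jin~\cite{Jin} uses against adaptive action sets. Isolating a linear term with the noise operator comes from the theory of $K$-convexity~\cite{Pisier}, and the use of a ghost context is due to Neu and Olkhovskaya~\cite{NO}.

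\section{Setting and background}\label{sec:setting}

\xhdr{Notation.}
We write $[n]=\{1,\dots,n\}$, $\Delta(\cA)$ for the distributions on $\cA$, $v[i]$ for a coordinate of $v$, and $\ve_i$ for a standard basis vector. The cone of positive semidefinite $K\times K$ matrices is $\mathbb S_+$. For $C\in\mathbb S_+$, its pseudoinverse is $C^+$, and $\|v\|_C^2=v^\top Cv$. Entropy $\Ent$, mutual information $\MI$, and divergence $\KL$ are in nats. The symbols $\lesssim$, $O$, $\Omega$, $\Theta$ hide only universal constants. Throughout, $K,T\ge2$, and the leader knows $T$.

\xhdr{Our setting.}
We use the model of~\cite{HWB}. The leader and the followers have finite action sets $\cA$ and $\cA_f$, and $A_f=|\cA_f|$. The leader's utility $u(z,a,a_f)$ and the utility $u_i(z,a,a_f)$ of each type $i\in[K]$ are known measurable functions with values in $[0,1]$. They extend linearly to mixed strategies $x\in\Delta(\cA)$. Type $i$ plays the best response $b_i(z,x)\in\arg\max_{a_f}u_i(z,x,a_f)$, with ties broken by a fixed known order. Let
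\[
\vu(z,x)=\big(u(z,x,b_i(z,x))\big)_{i\in[K]}\in[0,1]^K .
\]
In round $t$ the leader sees a context $z_t$, commits to $x_t$, and earns $\vu(z_t,x_t)[f_t]$ against a follower of type $f_t$. Under \emph{full feedback} the leader then sees $f_t$. Under \emph{bandit feedback} the leader sees only $b_{f_t}(z_t,x_t)$.

\begin{definition}[Stochastic followers]\label{def:I}
The types are i.i.d.\ from an unknown $p\in\Delta([K])$. An adversary picks $z_t$ knowing $p$ and all earlier rounds, but not $f_t$. The regret is
\[
R(T)=\E\sum_{t=1}^T\Big(\sup_x\ip{\vu(z_t,x)}{p}-\vu(z_t,x_t)[f_t]\Big).
\]
\end{definition}

\begin{definition}[Stochastic contexts]\label{def:II}
The contexts are i.i.d.\ from an unknown $\cP$. An adversary picks $f_t$ knowing $\cP$ and all earlier rounds, but not $z_t$. With $\pi$ ranging over all policies mapping contexts to mixed strategies, the regret is
\[
R(T)=\E\Big[\sup_\pi\sum_{t=1}^T\E_{z\sim\cP}\,\vu(z,\pi(z))[f_t]-\sum_{t=1}^T\vu(z_t,x_t)[f_t]\Big].
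\]
\end{definition}

In Definition~\ref{def:II} the comparator is chosen in hindsight for the realized types and is scored on a fresh context. For a non-adaptive adversary this is the regret of~\cite{HWB}. For an adaptive adversary it is at least the expected regret against every fixed policy. In either setting, an \emph{environment} is the unknown distribution together with a possibly randomized adversary.

\section{On the impossibility of faster rates}\label{sec:lower}

A single game without side information gives all the lower bounds that we need.

\begin{theorem}\label{thm:lower}
There is a game with $K$ types, one context, at most $K$ leader actions, and two follower actions for which the following holds in both settings. Every algorithm has regret $\Omega(\min\{T,\sqrt{KT}\})$ under full feedback, and $\Omega(\min\{T,K\sqrt T\})$ under bandit feedback, in some non-adaptive environment.
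\end{theorem}

In this game the types come in pairs, and the leader must guess the more frequent type in each pair. The analysis is a standard hypercube argument, as for linear bandits~\cite{DHK}. A full-feedback lower bound of this order was also proved by Personnat et al.~\cite{PLHP}.

Taking $K=T$ shows that the full-feedback bound $O(A_f\sqrt{T\log T})$ stated in~\cite{HWB} cannot hold in general. Its proof applies a concentration inequality for a fixed strategy to a strategy selected from the data.

\section{Learning under full feedback}\label{sec:full}

Known methods match the full-feedback lower bound. We include the short argument because it identifies the price of bandit feedback, which is $\Theta(\sqrt K)$ when $T\ge K^2$.

\begin{proposition}\label{prop:full}
In each setting, some algorithm has $R(T)\le2\sqrt{KT}+2$ under full feedback.
\end{proposition}

For stochastic followers the algorithm is the greedy rule of~\cite{HWB}. For stochastic contexts it is follow-the-perturbed-leader~\cite{KV} on the type counts, much as in multiclass U-calibration~\cite{LSS}.

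\section{Learning under bandit feedback}\label{sec:bandit}

We first make the leader's problem finite. As in~\cite{HWB}, we index policies by the grid
\[
\Omega=\{\omega\in\Delta([K]):T\omega\in\mathbb Z^K\},\qquad \ln|\Omega|\le K\ln(T+1).
\]
For any weight vector $\omega$, let $\pi_\omega(z)$ maximize $\ip{\vu(z,x)}{\omega}$ over $x$ to within $1/T$.\footnote{The choice can be made semialgebraically in $\omega$ and the payoff matrices, so it is measurable.} The \emph{menu} of a context $z$ is the table $M_z:\Omega\times[T]\to\{0,1\}^K$ given by
\[
M_z(\omega,\tau)[i]=\ind\{\vu(z,\pi_\omega(z))[i]\ge\tau/T\}.
\]
There are finitely many possible menus, however large the context space is.

\begin{algorithm}[t]
\SetAlgoNoLine
\KwIn{A rule $\sigma$ mapping a history and a menu to a distribution on $\Omega$}
\For{$t=1,\dots,T$}{
Observe $z_t$. Let $M_t=M_{z_t}$ and $H_t=(M_s,\omega_s,\tau_s,Y_s)_{s<t}$.\\
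Draw $\omega_t\sim\sigma(H_t,M_t)$, commit to $x_t=\pi_{\omega_t}(z_t)$, and observe the response $a_t$.\\
Draw $\tau_t$ uniformly from $[T]$ and set $Y_t=\ind\{u(z_t,x_t,a_t)\ge\tau_t/T\}$.
}
\caption{Learning from thresholded utilities}
\label{alg:main}
\end{algorithm}

In Algorithm~\ref{alg:main}, put $S_t=M_t(\omega_t,\tau_t)$. Then $Y_t=S_t[f_t]$, so the leader learns whether the follower's type lies in a known subset. We define a comparator subset $S_t^*$ using fresh uniform thresholds $\tau^*_t$ and $\tau^*$.
\begin{itemize}
\item With stochastic followers, $\omega^*\in\Omega$ is a fixed rounding of $p$ with $\|\omega^*-p\|_1\le K/T$, and $S^*_t=M_t(\omega^*,\tau^*_t)$.
\item With stochastic contexts, $\omega^*=\frac1T\sum_t\ve_{f_t}$ and $S_t^*=S^*=M^1(\omega^*,\tau^*)$. Here $M^1$ is the menu of a fresh \emph{ghost} context drawn from $\cP$.
\end{itemize}
The \emph{subset regret} of a rule is $\E\sum_t(S^*_t[f_t]-S_t[f_t])$.

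\begin{lemma}\label{lem:reduction}
Fix one of the two settings. Suppose that for every finitely supported prior on environments, some rule has average subset regret at most $R$. Then there is one rule with which Algorithm~\ref{alg:main} has $R(T)\le R+K+2$ in every environment.
\end{lemma}

\subsection{Stochastic follower types and adversarial contexts}\label{sec:followers}

\begin{theorem}\label{thm:followers}
In the setting of Definition~\ref{def:I}, there is a rule with which Algorithm~\ref{alg:main} has $R(T)=O(K\sqrt T)$ for every type distribution and every adaptive adversary.
\end{theorem}

Given a prior, we use Thompson sampling. The usual analysis charges regret to the decrease of a log-determinant of the posterior covariance, and this potential has range of order $K\log T$. The next lemma supplies a replacement whose range does not depend on the horizon.

\begin{lemma}[Lattice potential]\label{lem:potential}
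For all $s>0$ and $\rho\in(0,1]$ there are maps $\Psi:\mathbb S_+\to[0,K\ln(9/\rho^4)]$ and $\Lambda:\mathbb S_+\to\mathbb S_+$ such that, for every $\Sigma\in\mathbb S_+$, we have $\Lambda(\Sigma)\preceq\Id$ and the following hold.
\begin{enumerate}
\item[(i)] If $\Sigma'\in\mathbb S_+$ is random and $\E\Sigma'=\Sigma-\Sigma^{1/2}D\Sigma^{1/2}$, then $\Psi(\Sigma)-\E\Psi(\Sigma')\ge\frac12\tr(\Lambda(\Sigma)D)$.
\item[(ii)] Let $S\in\{0,1\}^K$ have any distribution. Let $X=\Sigma^{1/2}S$ and $U=\sqrt sX+g$, where $g$ is an independent standard Gaussian vector. Then
\[
\E\big\|X-\E[X\mid U]\big\|^2_{\Id-\Lambda(\Sigma)}\le4\rho K/s .
\]
\end{enumerate}
\end{lemma}

By (i), the potential pays for learning in the directions that $\Lambda$ selects. By (ii), a $0/1$ vector is easy to denoise in the other directions: its error is an $O(\rho)$ fraction of the bound $K/s$ that holds for all vectors. We apply the lemma at a geometric sequence of noise levels $s$.

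An adversary who knows $p$ can also use the contexts to make the posterior far from Gaussian. To handle this, the analysis introduces an observer who occasionally receives a noisy hint about $S_t^*$. The hints carry only $O(K)$ nats in total, so the observer's advantage over the leader is $O(K\sqrt T)$.

\subsection{Stochastic contexts and adversarial follower types}\label{sec:contexts}

\begin{theorem}\label{thm:contexts}
In the setting of Definition~\ref{def:II}, there is a rule with which Algorithm~\ref{alg:main} has $R(T)=O(K\sqrt T)$ for every context distribution and every adaptive adversary.
\end{theorem}

Here we charge regret to information about $S^*$, whose entropy is at most $K$. For this, feedback at one context must be transferred to another without knowledge of $\cP$. We place $M^1$ in an exchangeable pool of $m\approx\ln T$ ghost menus, any of which could have been the real one. Only a $1/m$ share of the resulting bound involves the whole of $\omega^*$, and this cancels the logarithm in $\ln|\Omega|$. It remains to show that the leader loses little by not seeing the pool. This is immediate when $m\le K$. When $m>K$, the horizon is exponential in $K$ and a crude estimator suffices.

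\section{Conclusion}

In both settings of~\cite{HWB}, the minimax regret over games with $K$ follower types is $\Theta(\min\{T,K\sqrt T\})$ under bandit feedback and $\Theta(\min\{T,\sqrt{KT}\})$ under full feedback. The lower bounds use neither contexts nor adaptivity, so neither of these raises the worst-case regret by more than a constant factor. We leave two questions open.
\begin{enumerate}
\item \textbf{Explicit algorithms.} Can regret $O(K\sqrt T)$ be attained with polynomially many calls to a solver for the one-shot game?
\item \textbf{Few leader actions.} Our hard game has about $K$ leader actions. What is the minimax regret when $|\cA|$ is much smaller than $K$?
\end{enumerate}

\appendix

\section{Appendix for Section~\ref{sec:lower}: On the impossibility of faster rates}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n=\lfloor K/2\rfloor$. Index the leader's actions and $2n$ of the types by $(i,s)\in[n]\times\{\pm1\}$. A leftover type never appears. The follower's actions are $0$ and $1$, ties go to $0$, and
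\[
u(a,a_f)=a_f,\qquad u_{(i,s)}(a,1)=\ind\{a=(i,s)\},\qquad u_{(i,s)}(a,0)=\ind\{a=(i,-s)\}.
\]
Under $x$, the types that play $1$ form the set $S(x)=\{(i,s):x[(i,s)]>x[(i,-s)]\}$. It has at most one type from each pair, and every choice of one type per pair is attainable.

For $\theta\in\{\pm1\}^n$ and $\epsilon\le1/2$, draw the types i.i.d.\ from $p_\theta(i,s)=(1+\epsilon s\theta_i)/(2n)$. This is a non-adaptive environment in both settings. Its regret under Definition~\ref{def:II} is at least that under Definition~\ref{def:I}, which is at least
\[
\frac\epsilon n\sum_t\sum_iP_\theta\big((i,\theta_i)\notin S(x_t)\big).
\]
Here $P_\theta$ is the law of the leader's transcript. Let $\theta^i$ be $\theta$ with coordinate $i$ flipped. The probabilities of the $(t,i)$ terms for $\theta$ and $\theta^i$ sum to at least $1-\tv(P_\theta,P_{\theta^i})$. By Pinsker's and Jensen's inequalities, the regret averaged over $\theta$ is therefore at least $\epsilon T/4$, provided that
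\begin{equation}\label{eq:kl}
\frac1n\sum_i\KL(P_\theta\|P_{\theta^i})\le\frac12\quad\text{for all }\theta.
\end{equation}

Under full feedback, a round contributes at most $\chi^2(p_\theta\|p_{\theta^i})\le8\epsilon^2/n$ to each divergence. So \eqref{eq:kl} holds for $\epsilon=\min\{\frac12,\frac14\sqrt{n/T}\}$.

Under bandit feedback, consider a round with $|S(x_t)|=k$. If $k=0$ it contributes nothing. Otherwise the response is Bernoulli, with mean in $[k/(4n),3/4]$ for every $\theta$. Flipping $\theta_i$ changes the mean by $\epsilon/n$ for $k$ values of $i$ and leaves it unchanged for the rest. The round thus contributes at most $k(\epsilon/n)^2\cdot16n/k=16\epsilon^2/n$ to the sum over $i$. So \eqref{eq:kl} holds for $\epsilon=\min\{\frac12,n/(6\sqrt T)\}$.
\end{proof}

\section{Appendix for Section~\ref{sec:full}: Learning under full feedback}

\begin{proof}[Proof of Proposition~\ref{prop:full}]
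Since utility vectors lie in $[0,1]^K$, for all $z$, $p$, and $\omega$ we have
\begin{equation}\label{eq:round}
\sup_x\ip{\vu(z,x)}p-\ip{\vu(z,\pi_\omega(z))}p\le\|p-\omega\|_1+1/T.
\end{equation}
With stochastic followers, play $\pi_{\hat p_t}$ in round $t\ge2$, where $\hat p_t$ is the empirical distribution of the earlier types. We have $\E\|p-\hat p_t\|_1\le\sqrt{K/(t-1)}$, and summing \eqref{eq:round} gives the claim.

With stochastic contexts, let $n_t=\sum_{s\le t}\ve_{f_s}$. Play $\pi_{n_{t-1}+N}$, where $N$ is drawn afresh in each round, uniformly from $[0,r]^K$. Let $\Phi(w)=\E_z\sup_x\ip{\vu(z,x)}w$ and $\bar\vu(w)=\E_z\vu(z,\pi_w(z))$. Near-optimality of $\pi_{w+\ve_i}$ gives $\Phi(w+\ve_i)-\Phi(w)\le\bar\vu(w+\ve_i)[i]+1/T$. The laws of $N$ and $N+\ve_i$ are within $1/r$ in total variation, so
\[
\E_N\Phi(n_t+N)-\E_N\Phi(n_{t-1}+N)\le\E_N\bar\vu(n_{t-1}+N)[f_t]+1/r+1/T.
\]
The first term on the right is the leader's conditional expected utility. Sum over $t$, and use $\Phi(n_T+N)\ge\Phi(n_T)$ and $\Phi(N)\le Kr$. This gives $R(T)\le Kr+T/r+1$. Take $r=\sqrt{T/K}$.
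\end{proof}

\section{Appendix for Section~\ref{sec:bandit}: Learning under bandit feedback}

\begin{proof}[Proof of Lemma~\ref{lem:reduction}]
There are finitely many histories and menus, and hence finitely many deterministic rules. Histories record all earlier choices, so mixtures of deterministic rules are equivalent to randomized rules. In each environment the subset regret is linear in the mixture. By the minimax theorem, for every finite set of environments some mixture has subset regret at most $R$ in all of them. The simplex of mixtures is compact, so one mixture does so in every environment.

The average of $M_z(\omega,\tau)$ over $\tau$ is $\vu(z,\pi_\omega(z))$ with each coordinate rounded down to a multiple of $1/T$. Hence $\E\sum_tS_t[f_t]$ is at most the leader's expected utility, and $\E\sum_tS_t^*[f_t]$ is within $1$ of the value of $\pi_{\omega^*}$. That value is within $K+1$ of the benchmark in Definition~\ref{def:I}, by \eqref{eq:round}, and within $1$ of the benchmark in Definition~\ref{def:II}.
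\end{proof}

In the rest of the appendix, $\xi$ denotes an environment drawn from a finitely supported prior, and expectations include this draw.

\subsection{Proofs for Section~\ref{sec:followers}: Stochastic follower types and adversarial contexts}

We use the following published result on Gaussian channels.

\begin{fact}[\cite{RPD}]\label{fact}
Let $Z\in\mathbb R^K$ have finite moments of all orders, and let $g$ be an independent standard Gaussian vector. Then $\iota(C)=\MI(Z;C^{1/2}Z+g)$ is concave on $\mathbb S_+$ with gradient $\frac12N(C)$, where $N(C)=\E\,\Cov(Z\mid C^{1/2}Z+g)$. That is, for all $C,C'\in\mathbb S_+$,
\[
\iota(C')\le\iota(C)+\tfrac12\tr\big(N(C)(C'-C)\big).
\]
In particular, $\MI(Z;\sqrt sZ+g)\le\frac s2\tr\Cov(Z)$.
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:potential}]
Let $Z\in\mathbb Z^K$ have probability mass function proportional to $\exp(-\rho^4\|z\|_1)$. Each coordinate has normalizing constant $\coth(\rho^4/2)\le3/\rho^4$ and mean absolute value $1/\sinh(\rho^4)\le1/\rho^4$. Hence $\Ent(Z)\le K\ln(9/\rho^4)$. Put $Q=\rho^2\sqrt s\,\Sigma^{1/2}$ and $V=QZ+g$, and define
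\[
\Psi(\Sigma)=\MI(Z;V),\qquad \Lambda=\Lambda(\Sigma)=\E\,\Cov(g\mid V)=Q\,\E[\Cov(Z\mid V)]\,Q .
\]
Then $0\le\Psi\le\Ent(Z)$ and $0\preceq\Lambda\preceq\Id$. Part (i) is Fact~\ref{fact} with $C=\rho^4s\Sigma$ and $C'=\rho^4s\Sigma'$. We prove (ii) in three steps.

\xhdr{Step 1: shifting the lattice.}
Let $h(y)=\E[g\mid V=y]$, and let $w_y$ be the conditional mass function of $Z$ given $V=y$. For $v\in\{0,\pm1\}^K$ and $z\in\mathbb Z^K$,
\[
w_y(z+v)\ge w_y(z)\exp\big(-\rho^4K+\ip{y-Qz}{Qv}-\tfrac12\|Qv\|^2\big).
\]
The left side sums to $1$ over $z$. By Jensen's inequality,
\begin{equation}\label{eq:voronoi}
\ip{h(y)}{Qv}\le\tfrac12\|Qv\|^2+\rho^4K\qquad\text{for all $y\in\mathbb R^K$ and $v\in\{0,\pm1\}^K$}.
\end{equation}

\xhdr{Step 2: linearizing.}
Let $\bar h(x)=\E_Zh(QZ+x)$. Then $\E\bar h(g)=0$ and $\E\|\bar h(g)\|^2\le K$. Moreover,
\[
\E[\bar h(g)g^\top]=\E[h(V)g^\top]=\E[h(V)h(V)^\top]=\Id-\Lambda .
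\]
So the Hermite expansion of $\bar h$ has no constant term, and its linear term is $(\Id-\Lambda)x$. Let $\varphi(x)=\E_g\bar h(\rho x+\sqrt{1-\rho^2}\,g)$. This operation multiplies the degree-$j$ term by $\rho^j$, and therefore
\begin{equation}\label{eq:linear}
\varphi(x)=\rho(\Id-\Lambda)x+\eta(x),\qquad\text{where }\E\|\eta(g)\|^2\le\rho^4K .
\end{equation}
Each value of $\varphi$ is an average of values of $h$, so it also satisfies \eqref{eq:voronoi}.

\xhdr{Step 3: comparing two posterior samples.}
Take $S,X,g,U$ as in (ii). Let $(S',X',g')$ be a conditionally independent copy of $(S,X,g)$ given $U$. Then $g'$ is standard Gaussian, and
\[
\delta:=g'-g=\sqrt s\,(X-X'),\qquad Q(S-S')=\rho^2\delta,\qquad \E\|\delta\|^2=2\E\|g-\E[g\mid U]\|^2\le2K .
\]
Apply \eqref{eq:voronoi} to $\varphi(g')$ with $v=S-S'$, and to $\varphi(g)$ with $v=S'-S$. Adding the two inequalities gives
\[
\rho^2\ip{\varphi(g')-\varphi(g)}{\delta}\le\rho^4\|\delta\|^2+2\rho^4K .
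\]
Substitute \eqref{eq:linear}, take expectations, and divide by $\rho^3$. By Cauchy--Schwarz,
\[
\E\|\delta\|^2_{\Id-\Lambda}\le2\rho K+2\rho K+\rho^{-1}\cdot2\rho^2\sqrt K\cdot\sqrt{2K}\le8\rho K .
\]
The left side equals $2s\,\E\|X-\E[X\mid U]\|^2_{\Id-\Lambda}$, which proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:followers}]
Let $\cH_t=(H_t,M_t)$ for $t\le T$, and $\cH_{T+1}=H_{T+1}$. Write $\E_t=\E[\,\cdot\mid\cH_t]$ and $\bar p_t=\E_tp$. The rule draws $\omega_t$ from $\law(\omega^*\mid\cH_t)$. Given $\cH_t$, the vector $S_t$ then has the same law as $S_t^*$ and is independent of $\xi$. So the subset regret is $\sum_t\E\ip{S_t^*}{p-\bar p_t}$. By Lemma~\ref{lem:reduction}, it suffices to show that this is $O(K\sqrt T)$.

\xhdr{Step 1: the hints.}
Let $L=\lceil\log_2T\rceil$. For $0\le k\le L$ put
\[
s_k=4^{-k}T,\qquad\rho_k=16^{-k},\qquad\gamma_k=2^k/(2T).
\]
Note that $s_L\le1/T$ and $\sum_{k<L}\gamma_k\le1$. We define hints $W_1,\dots,W_T$ recursively. Neither the leader nor the adversary sees them. Given the definition of $W_{<t}$, let
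\[
\mu_t=\E[p\mid\cH_t,W_{<t}],\qquad\Sigma_t=\E_t\big[(p-\mu_t)(p-\mu_t)^\top\big].
\]
The matrix $\Sigma_t$ averages over the hints, so it is a function of $\cH_t$ alone. Put
\[
X_t=\Sigma_t^{1/2}S_t^*,\qquad\theta_t=(\Sigma_t^+)^{1/2}(p-\mu_t).
\]
Then $\ip{S_t^*}{p-\mu_t}=\ip{X_t}{\theta_t}$, $\E_t\theta_t=0$, and $\E_t[\theta_t\theta_t^\top]\preceq\Id$. Also $\|X_t\|\le1$, because $|\ip S{p-\mu_t}|\le1$ for every $S\in\{0,1\}^K$.

Let $B_t(\cdot)$ be a fresh standard Brownian motion in $\mathbb R^K$, and put
\[
U_{t,k}=\big(s_jX_t+B_t(s_j)\big)_{j=k}^L,\qquad X_{t,k}=\E_t[X_t\mid U_{t,k}],\qquad\theta_{t,k}=\E_t[\theta_t\mid U_{t,k}].
\]
The entry $j=k$ is sufficient for $X_t$, so $U_{t,k}$ is equivalent to an observation $\sqrt{s_k}X_t+g$. Using fresh randomness, let $W_t=(k,U_{t,k})$ with probability $\gamma_k$ for each $k<L$, and let $W_t$ be empty otherwise. The subset regret splits as
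\begin{equation}\label{eq:split}
\sum_t\E\ip{X_t}{\theta_t}+\sum_t\E\ip{S_t^*}{\mu_t-\bar p_t}.
\end{equation}

\xhdr{Step 2: the covariance decreases.}
Let $\hat\theta_t=\E[\theta_t\mid\cH_{t+1},W_{\le t}]$ and $D_t=\E_t[\hat\theta_t\hat\theta_t^\top]$. Since $\mu_{t+1}-\mu_t=\Sigma_t^{1/2}\hat\theta_t$, the law of total variance gives $\E_t\Sigma_{t+1}=\Sigma_t-\Sigma_t^{1/2}D_t\Sigma_t^{1/2}$. We claim that
\begin{equation}\label{eq:drop}
D_t\succeq\E_t[X_tX_t^\top]\qquad\text{and}\qquad D_t\succeq\gamma_k\,\E_t[\theta_{t,k}\theta_{t,k}^\top]\quad\text{for }k<L.
\end{equation}
The second inequality follows from Jensen's inequality, by conditioning on $(\cH_t,W_t)$ only. For the first, let $\zeta=Y_t-\ip{S_t}{\mu_t}$. This is a function of $(\cH_{t+1},W_{<t})$ with $|\zeta|\le1$. Given $\cH_t$, the vector $S_t$ is independent of $(\xi,W_{<t})$, so
\[
\E_t[\hat\theta_t\zeta\mid S_t]=\E_t[\theta_t\zeta\mid S_t]=\E_t[\theta_t(p-\mu_t)^\top]S_t=\Sigma_t^{1/2}S_t .
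\]
Hence $\ip y{\Sigma_t^{1/2}S_t}^2\le\E_t[\ip y{\hat\theta_t}^2\mid S_t]$ for every $y$. Averaging over $S_t$, which has the law of $S_t^*$, proves the claim.

Apply Lemma~\ref{lem:potential} with $(s_k,\rho_k)$, and let $\Lambda_{t,k}=\Lambda(\Sigma_t)$. Telescoping part (i), and applying part (ii) conditionally on $\cH_t$, we get
\begin{align}
\sum_t\E\tr(\Lambda_{t,k}D_t)&\le2K\ln(9/\rho_k^4)\lesssim(k+1)K,\label{eq:paid}\\
\E\|X_t-X_{t,k}\|^2_{\Id-\Lambda_{t,k}}&\le4^{1-k}K/T.\label{eq:small}
\end{align}
By \eqref{eq:drop}, $\E_t\|X_t-X_{t,k}\|^2_{\Lambda_{t,k}}\le\E_t\|X_t\|^2_{\Lambda_{t,k}}\le\tr(\Lambda_{t,k}D_t)$. So the errors $r_{t,k}=\E\|X_t-X_{t,k}\|^2$ satisfy
\begin{equation}\label{eq:mmse}
\sum_tr_{t,k}\lesssim(k+1)K .
\end{equation}

\xhdr{Step 3: the first sum in \eqref{eq:split}.}
Write
\[
X_t=(X_t-X_{t,0})+\sum_{k=1}^L\delta_{t,k}+X_{t,L},\qquad\text{where }\delta_{t,k}=X_{t,k-1}-X_{t,k}.
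\]
Since $r_{t,0}\le K/s_0$, we have $\E\ip{X_t-X_{t,0}}{\theta_t}\le K/\sqrt T$. For the last term, the bound $\|X_t\|\le1$, Pinsker's inequality, and Fact~\ref{fact} give
\[
\E\|X_{t,L}-\E_tX_t\|^2\le2\,\MI(X_t;U_{t,L}\mid\cH_t)\le s_L\le1/T .
\]
As $\E_t\theta_t=0$, it follows that $\E\ip{X_{t,L}}{\theta_t}\le\sqrt{K/T}$.

The increment $\delta_{t,k}$ is the conditional expectation of $X_t-X_{t,k}$ given $(\cH_t,U_{t,k-1})$. It therefore satisfies $\E\|\delta_{t,k}\|^2\le r_{t,k}$ as well as the bound \eqref{eq:small}. Abbreviate $\Lambda=\Lambda_{t,k}$. Using $(\Id-\Lambda)^2\preceq\Id-\Lambda$, $\Lambda^2\preceq\Lambda$, and \eqref{eq:drop},
\begin{align*}
\E\ip{\delta_{t,k}}{\theta_t}&=\E\ip{(\Id-\Lambda)\delta_{t,k}}{\theta_t}+\E\ip{\delta_{t,k}}{\Lambda\theta_{t,k-1}}\\
&\le2^{1-k}K/\sqrt T+\sqrt{r_{t,k}\,\E\tr(\Lambda D_t)/\gamma_{k-1}} .
\end{align*}
By Cauchy--Schwarz, \eqref{eq:paid}, and \eqref{eq:mmse}, the sum of this over $t$ is $O((k+1)2^{-k/2}K\sqrt T)$. These bounds are summable in $k$, so the first sum in \eqref{eq:split} is $O(K\sqrt T)$.

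\xhdr{Step 4: the hints carry $O(K)$ nats.}
Passing from $U_{t,j}$ to $U_{t,j-1}$ adds an independent Gaussian observation of $X_t$ with signal-to-noise ratio $s_{j-1}-s_j$. By the chain rule and Fact~\ref{fact},
\[
\MI(X_t;U_{t,k}\mid\cH_t)\le\frac{s_L}2+\frac12\sum_{j=k+1}^Ls_{j-1}r_{t,j}.
\]
Together with \eqref{eq:mmse}, this gives
\begin{equation}\label{eq:cost}
\sum_t\MI(X_t;W_t\mid\cH_t)\lesssim\sum_{k<L}\gamma_k\big(1+(k+1)4^{-k}KT\big)\lesssim K .
\end{equation}
Let $N_t=\MI(W_{<t};\xi\mid\cH_t)$, so that $N_1=0$. The hints $W_{\le t}$ are a function of $\xi$, $\cH_t$, and randomness that is independent of the play. They are therefore independent of $\cH_{t+1}$ given $(\xi,\cH_t)$. Expanding $\MI(W_{\le t};\xi,\cH_{t+1}\mid\cH_t)$ in two ways yields
\[
\MI(W_{\le t};\cH_{t+1}\mid\cH_t)+N_{t+1}=N_t+\MI(W_t;\xi\mid\cH_t,W_{<t})\le N_t+\MI(X_t;W_t\mid\cH_t).
\]
The inequality holds because $W_t$ is independent of $(\xi,W_{<t})$ given $(\cH_t,X_t)$. Summing over $t$ and using \eqref{eq:cost},
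\begin{equation}\label{eq:leak}
\sum_t\MI(W_{\le t};\cH_{t+1}\mid\cH_t)\lesssim K .
\end{equation}

\xhdr{Step 5: the second sum in \eqref{eq:split}.}
Let $C_t=\E_t[S_t^*S_t^{*\top}]=\E_t[S_tS_t^\top]$. Since $\E_t\|S_t^*\|^2_{C_t^+}\le K$, Cauchy--Schwarz gives
\[
\E\ip{S_t^*}{\mu_t-\bar p_t}\le\sqrt{K\,\E\|\mu_t-\bar p_t\|^2_{C_t}}=\sqrt{K\,\E\ip{S_t}{\mu_t-\bar p_t}^2}.
\]
Now $\ip{S_t}{\mu_t}$ is the mean of the bit $Y_t$ given $(\cH_t,S_t,W_{<t})$, and $\ip{S_t}{\bar p_t}$ is its mean given $(\cH_t,S_t)$. By Pinsker's inequality,
\[
\E\ip{S_t}{\mu_t-\bar p_t}^2\le\tfrac12\MI(W_{<t};Y_t\mid\cH_t,S_t)\le\tfrac12\MI(W_{\le t};\cH_{t+1}\mid\cH_t).
\]
By \eqref{eq:leak} and Cauchy--Schwarz over $t$, the second sum in \eqref{eq:split} is $O(K\sqrt T)$.
\end{proof}

\subsection{Proofs for Section~\ref{sec:contexts}: Stochastic contexts and adversarial follower types}

Let $m=\lceil\ln(T+1)\rceil$, so that $\ln|\Omega|\le Km$. Let $G=(M^1,\dots,M^m)$ be the menus of $m$ ghost contexts. Given $\xi$, these contexts are i.i.d.\ from $\cP$ and independent of the play. Recall that $S^*=M^1(\omega^*,\tau^*)$. Let $\cF_t$ be generated by $\xi$ and everything in the play before $z_t$ is drawn, including $f_t$.

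For distributions on a finite set, let $d^2(P,Q)=\sum(\sqrt P-\sqrt Q)^2$ be the squared Hellinger distance. We have $\tv\le d$ and $d^2\le\KL$. Write $Ph$ for the mean of $h$ under $P$. Expanding $P=(\sqrt Q+(\sqrt P-\sqrt Q))^2$ gives
\begin{align}
P&\le2Q+2(\sqrt P-\sqrt Q)^2\quad\text{pointwise},\label{eq:H1}\\
|Ph-Qh|&\le2\,d(P,Q)\sqrt{Qh^2}+\|h\|_\infty\,d^2(P,Q).\label{eq:H2}
\end{align}

Against an adaptive adversary, the law of $\omega^*$ depends on the leader's own rule. We therefore define posterior sampling as a fixed point.

\begin{lemma}\label{lem:fixed}
There is a rule $\sigma$ under which $\sigma(H_t,M^1)=\law(\omega^*\mid H_t,M^1)$ almost surely for every $t$.
\end{lemma}
\begin{proof}
Fix a history $h$ for round $t$ and a menu $M$. Suppose that the leader is forced to make the choices recorded in $h$, and follows $\sigma$ from round $t$ on. Let $P_{h,M,\omega}(\sigma)$ be the resulting probability that $H_t=h$, $M^1=M$, and $\omega^*=\omega$. This is a polynomial in $\sigma$, and its sum over $\omega$ does not depend on $\sigma$. Define $\sigma'(h,M)$ by normalizing these numbers, or as uniform if their sum is zero. The map $\sigma\mapsto\sigma'$ is a continuous self-map of a finite product of simplices, so it has a fixed point by Brouwer's theorem. Without the forcing, the probability of the same event is $P_{h,M,\omega}(\sigma)$ times a factor that does not depend on $\omega$. So the fixed point has the required property.
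\end{proof}

We use this rule from now on. Let $q_t(M)$ be the law of $M(\omega,\tau)$ for $\omega\sim\sigma(H_t,M)$ and uniform $\tau$. Let $C_t(M)$ be its second-moment matrix. Put
\[
q_t=q_t(M^1)=\law(S^*\mid H_t,M^1),\qquad q_t^G=\law(S^*\mid H_t,G),\qquad\kappa_t=\E\,d^2(q_t^G,q_t),
\]
and let $v_t$ and $v_t^G$ be the means of $q_t$ and $q_t^G$. Given $\cF_t$, the menus $M_t$ and $M^1$ have the same law. Hence $\E S_t[f_t]=\E\ip{v_t}{\ve_{f_t}}$, and the subset regret equals
\begin{equation}\label{eq:split2}
\sum_t\E\ip{S^*-v_t^G}{\ve_{f_t}}+\sum_t\E\ip{v_t^G-v_t}{\ve_{f_t}}.
\end{equation}
We first show that the ghosts move the posterior only slightly. We then bound the two sums in turn.

\begin{lemma}\label{lem:ghost}
Let $\nu_t=\law(\omega^*\mid H_t)$. Then $\sum_t\kappa_t\le4Km$ and $\sum_t\E\,d^2(\sigma(H_t,M^1),\nu_t)\le4Km$.
\end{lemma}
\begin{proof}
For the first bound, take $(V,Z)=(S^*,M^1)$ and the $n=m-1$ ghosts $M^2,\dots,M^m$. For the second, take $V=\omega^*$, a constant $Z$, and the single ghost $M^1$, so that $n=1$. Extend $H_t$ and $\cF_t$ past the horizon by appending further i.i.d.\ menus.

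Let $P$ be the joint law of $H_t$, $Z$, $V$, and the $n$ ghosts. Let $P'$ be the law obtained by replacing these ghosts with the real menus $\vec M=(M_t,\dots,M_{t+n-1})$. The two laws agree once $V$ is dropped. Let $Q$ extend this common marginal by drawing $V$ from $\law(V\mid H_t,Z)$. In both cases the $t$-th term to be bounded is $d^2(P,Q)$, which is at most $2\KL(P'\|Q)+2\KL(P'\|P)$. We have
\begin{align*}
\KL(P'\|Q)&=\MI(V;\vec M\mid H_t,Z)\le\Ent(V\mid H_t,Z)-\Ent(V\mid H_{t+n},Z),\\
\KL(P'\|P)&\le\MI(V;\vec M\mid\cF_t,Z)\le\Ent(V\mid\cF_t,Z)-\Ent(V\mid\cF_{t+n},Z).
\end{align*}
The second line uses data processing: given $(\cF_t,Z)$, the ghosts have the law of $\vec M$ and are independent of $V$. Summed over $t$, each line is at most $n\,\Ent(V)$. In both cases $n\,\Ent(V)\le Km$.
\end{proof}

\begin{lemma}\label{lem:pool}
The first sum in \eqref{eq:split2} is $O(K\sqrt T)$.
\end{lemma}
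\begin{proof}
Fix $t$. Let $\phi=\E[\ve_{f_t}\mid H_t,G]$ and $\Delta(S)=\E[\ve_{f_t}\mid H_t,G,S^*=S]-\phi$, with $\Delta(S)=0$ if $q_t^G(S)=0$. The $t$-th term equals $\E\ip{S^*}{\Delta(S^*)}$, and $|\ip{S'}{\Delta(S)}|\le1$ for all $S,S'\in\{0,1\}^K$.

Let $\tilde C=\frac1m\sum_jC_t(M^j)$. The ghosts are exchangeable given $H_t$, so
\[
\E\sum_Sq_t(S)\|S\|^2_{\tilde C^+}=\E\tr\big(C_t(M^1)\tilde C^+\big)=\E\tr(\tilde C\tilde C^+)\le K .
\]
The support of $q_t$ lies in the range of $\tilde C$. By \eqref{eq:H1} and Cauchy--Schwarz,
\begin{align}
\E\ip{S^*}{\Delta(S^*)}&\le2\kappa_t+\E\sum_S\min\{q_t^G(S),2q_t(S)\}\,\|S\|_{\tilde C^+}\|\Delta(S)\|_{\tilde C}\notag\\
&\le2\kappa_t+\Big(\frac{2K}m\sum_{j=1}^ma_{t,j}\Big)^{1/2},\qquad\text{where }a_{t,j}=\E\|\Delta(S^*)\|^2_{C_t(M^j)}.\label{eq:pool}
\end{align}

To bound $a=a_{t,j}$, we let the real round take the place of ghost $j$. Let $G_{-j}$ denote the other ghosts. Put $V_1=\omega^*$, and $V_j=S^*$ for $j\ge2$. Define
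\[
I_t=\MI(V_j;H_{t+1}\mid H_t,G_{-j}),\qquad J_t=\MI(V_j;M_t,S_t\mid\cF_t,G_{-j}).
\]
By the chain rule, each of $\sum_tI_t$ and $\sum_tJ_t$ is at most $\Ent(V_j)$.

Draw $S^j\sim q_t(M^j)$ with fresh randomness, and let $P$ be the law of $(H_t,f_t,G,S^j,S^*)$. Let $P'$ be the law obtained by replacing $(M^j,S^j)$ with $(M_t,S_t)$. For $j=1$, this includes replacing $S^*$ with $M_t(\omega^*,\tau^*)$. Given $(\cF_t,G_{-j})$, the pair $(M^j,S^j)$ has the law of $(M_t,S_t)$ and is independent of $V_j$. So $P$ and $P'$ agree once the last coordinate is dropped. By data processing, $d^2(P,P')\le\KL(P'\|P)\le J_t$.

Consider the functions $\psi=\ip{S^j}{\Delta(S^*)}$ and $\zeta=\ip{S^j}{\ve_{f_t}-\phi}$ of this tuple. Both take values in $[-1,1]$. Under $P$, the vector $S^j$ is independent of $(f_t,S^*)$ given $(H_t,G)$, so $a=P\psi^2=P(\psi\zeta)$. Under $P'$,
\[
\zeta=Y_t-\E[Y_t\mid H_t,G_{-j},M_t,S_t],
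\]
and $\psi$ is a function of these conditioning variables and the last coordinate. The last coordinate has conditional mutual information at most $I_t$ with $Y_t$. By Cauchy--Schwarz, Pinsker's inequality, and \eqref{eq:H1},
\[
P'(\psi\zeta)\le\sqrt{P'\psi^2\cdot I_t/2}\le\sqrt{(a+J_t)I_t}.
\]
Now \eqref{eq:H2} gives $a\le\sqrt{(a+J_t)I_t}+2\sqrt{aJ_t}+J_t$. The two square-root terms are at most $(a+J_t)/4+I_t$ and $a/4+4J_t$, so $a\le2I_t+11J_t$.

It follows that $\sum_ta_{t,j}\le13\,\Ent(V_j)$. This is at most $13Km$ for $j=1$, and at most $13K$ for $j\ge2$. Hence $\frac1m\sum_{t,j}a_{t,j}\le26K$. Summing \eqref{eq:pool} and using Lemma~\ref{lem:ghost}, we obtain the bound $8Km+K\sqrt{52T}=O(K\sqrt T)$.
\end{proof}

\begin{lemma}\label{lem:lookahead}
The second sum in \eqref{eq:split2} is $O(K\sqrt T)$.
\end{lemma}
\begin{proof}
The $t$-th term is at most $\E\,\tv(q_t^G,q_t)\le\sqrt{\kappa_t}$. By Lemma~\ref{lem:ghost} the sum is at most $2\sqrt{KmT}$, which suffices if $m\le K$. From now on assume $K<m$. We use freely that $m^6\lesssim T^{1/4}$.

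\xhdr{Step 1: the design matrix is nearly known.}
Let
\[
\Gamma_t=\E[S_tS_t^\top\mid\cF_t]=\E[C_t(M^1)\mid\cF_t],\qquad\bar\Gamma_t=\E[\Gamma_t\mid H_t],\qquad\epsilon_t^2=\E\|\Gamma_t-\bar\Gamma_t\|_F^2 .
\]
We claim that $\sum_t\epsilon_t^2\lesssim m^5$. Fix an entry $(i,j)$, and let $c(M,\omega)\in[0,1]$ be the average over $\tau$ of $M(\omega,\tau)[i]\,M(\omega,\tau)[j]$. Write $\E_M$ for an average over the menu of a context from $\cP$. Then $\Gamma_t[i,j]=\E_M\E_{\omega\sim\sigma(H_t,M)}c(M,\omega)$. For $t\ge2$, estimate this entry by $\E_{\omega\sim\nu_t}\frac1{t-1}\sum_{s<t}c(M_s,\omega)$, which is a function of $H_t$. The error is at most
\[
\E_M\tv\big(\sigma(H_t,M),\nu_t\big)+\max_{\omega\in\Omega}\Big|\frac1{t-1}\sum_{s<t}c(M_s,\omega)-\E_Mc(M,\omega)\Big| .
\]
By Lemma~\ref{lem:ghost}, the mean squares of the first term sum to at most $4Km$. By Hoeffding's inequality and a union bound, the second has mean square $O(Km/(t-1))$. The conditional mean $\bar\Gamma_t[i,j]$ has no larger mean square error than this estimator, and round $1$ contributes at most $1$. Summing over rounds and entries gives $\sum_t\epsilon_t^2\lesssim K^3m^2\le m^5$.

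\xhdr{Step 2: an estimator of the type.}
Let $\lambda=T^{-1/4}$, and put
\[
B_t=\bar\Gamma_t+\lambda\Id,\qquad\hat e_t=B_t^{-1}S_tY_t,\qquad\beta_t=\ve_{f_t}-\E[\hat e_t\mid\cF_t,G]=B_t^{-1}(\lambda\Id+\bar\Gamma_t-\Gamma_t)\ve_{f_t}.
\]
The vector $\hat e_t$ is a function of $H_{t+1}$. For every $S\in\{0,1\}^K$, both $|\ip S{\hat e_t}|$ and $|\ip S{\beta_t}|$ are at most $b:=2K/\lambda$. Since $M^1$ is independent of the play given $\xi$,
\begin{align*}
\alpha_t:=\E\sum_Sq_t(S)\ip S{\hat e_t}^2&=\E\|\hat e_t\|^2_{\Gamma_t}\le\E\|B_t^{-1/2}\Gamma_tB_t^{-1/2}\|_F^2\le2K+2\epsilon_t^2/\lambda^2,\\
\chi_t:=\E\sum_Sq_t(S)\ip S{\beta_t}^2&=\E\|\beta_t\|^2_{\Gamma_t}\le2(\lambda+\epsilon_t)+2K\epsilon_t^2/\lambda^2 .
\end{align*}
The last inequality uses $\|\lambda B_t^{-1}\ve_{f_t}\|^2_{\Gamma_t}\le\lambda+\|\Gamma_t-\bar\Gamma_t\|_F$ and $\Gamma_t\preceq K\Id$. By Step 1, $\sum_t\alpha_t\lesssim KT$ and $\sum_t\chi_t\lesssim T^{3/4}$.

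\xhdr{Step 3: bounding the sum.}
Both $v_t$ and $v_t^G$ are functions of $(H_t,G)$, so
\[
\E\ip{v_t^G-v_t}{\ve_{f_t}}=\E\ip{S^*-v_t}{\hat e_t}-\E\ip{S^*-v_t^G}{\hat e_t}+\E\ip{v_t^G-v_t}{\beta_t}.
\]
We bound each of the three terms in absolute value by \eqref{eq:H2}.

For the first, condition on $(H_{t+1},M^1)$ and compare $\law(S^*\mid H_{t+1},M^1)$ with $q_t$. Let $\iota_t=\MI(S^*;H_{t+1}\mid H_t,M^1)$. The term is at most $2\sqrt{\iota_t\alpha_t}+b\iota_t$. Since $\sum_t\iota_t\le K$, the total is $O(K\sqrt T+bK)=O(K\sqrt T)$.

For the second, repeat this argument with $G$ in place of $M^1$. The informations again sum to at most $K$. By \eqref{eq:H1}, the second moment under $q_t^G$ is at most $2\alpha_t+2b^2\kappa_t$. These moments sum to $O(KT+m^4\sqrt T)=O(KT)$, so the total is again $O(K\sqrt T)$.

For the third, condition on $(\cF_t,G)$ and compare $q_t^G$ with $q_t$. The term is at most $2\sqrt{\kappa_t\chi_t}+b\kappa_t$. The total is $O(mT^{3/8}+m^3T^{1/4})=O(\sqrt T)$.
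\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:contexts}]
By \eqref{eq:split2} and Lemmas~\ref{lem:pool} and~\ref{lem:lookahead}, for every finitely supported prior the rule of Lemma~\ref{lem:fixed} has average subset regret $O(K\sqrt T)$. Lemma~\ref{lem:reduction} completes the proof.
\end{proof}

\end{document}
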